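# Small-$x$ Quark Anomalous Dimensions at Next-to-Next-to-Leading Logarithmic Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\overline{\rm MS}$ anomalous dimensions $\gamma_{qg}$ and $\gamma_{qq}$ are resummed at small $x$ to the accuracy $\alpha_s^2(\alpha_s/N)^k$, one logarithmic order beyond existing results. We also obtain the missing next-to-leading terms $\alpha_s(\alpha_s/N)^k$ of $\gamma_{gq}$. High-energy factorization reduces both problems to functions of the dimensional regulator alone, which we compute exactly. The formulae reproduce the three-loop splitting functions and the recently computed four-loop $\ln x/x$ term of $P_{qq}$, and predict the corresponding terms at all higher orders.

## 1. Introduction

At small $x$, the perturbative evolution of singlet parton densities is dominated by logarithms of $x$, or by poles at $N=0$ in moment space. We call the terms $\alpha_s^m(\alpha_s/N)^k$ with $m=0,1,2$ leading (LL), next-to-leading (NLL) and next-to-next-to-leading (NNLL).

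The BFKL equation [1] gives the LL gluon anomalous dimensions, and its first correction [2] gives the large eigenvalue at NLL order. The quark entries begin at NLL order. Catani and Hautmann [3] resummed them in the DIS scheme and computed six coefficients in the $\overline{\rm MS}$ scheme. Ciafaloni and Colferai [4] reduced the $\overline{\rm MS}$ problem to quadratures, and Bonvini, Frixione and Stagnitto [5] recently obtained an analytic all-order expression.

All these results concern the first non-vanishing tower of quark logarithms. The next tower has been available only from fixed-order calculations, at three [6] and four loops [7,8]. The NLL part of $\gamma_{gq}$ has likewise not been resummed [5]. In this paper we determine both to all orders.

The method is to find the combinations of bare quarks and gluons that do not couple to the pomeron. In $4+2\varepsilon$ dimensions their coefficients depend on $N$ and $\varepsilon$ but not on the coupling. The exact $\varepsilon$-dependence of these coefficients fixes the anomalous dimensions, and the BFKL equation need not be solved.

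Section 2 establishes this correspondence. Sections 3 and 4 compute the coefficients for the gluon and quark channels. Section 5 gives the resummed quark anomalous dimensions and compares them with fixed-order results, and Sect. 6 is a summary. The two-loop integrals are evaluated in Appendices A to C.

## 2. Collinear and high-energy factorization

### 2.1 Notation and inputs

We set $\gamma_{ab}=\int_0^1dx\,x^NP_{ab}$, where $q$ denotes the quark singlet. Our $\gamma_{qg}$ is thus $2N_f$ times that of Ref. [3]. Define

$$a=\frac{C_A\alpha_s}{\pi N},\quad c=\frac{C_F}{C_A},\quad t=\frac{2T_RN_f}{C_A},\quad \tau=t(1-2c),\quad \beta=\frac{11}{12}-\frac t6 ,$$

and expand in $N$ at fixed $a$:

$$\gamma_{gg}=\gamma+Ng_1,\quad \gamma_{gq}=c(\gamma_{gg}+Nj_1),\quad \gamma_{qg}=Nq_0+N^2q_1,\quad \gamma_{qq}=Ns_0+N^2s_1. \tag{2.1}$$

Here $a\chi(\gamma)=1$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The unknown functions are $j_1$, $q_1$ and $s_1$. A convenient variable is

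$$\Omega=\int_0^a\frac{da}{a}\,\gamma=a+\tfrac12\zeta_3a^4+\dots$$

The NLL eigenvalue in the $\overline{\rm MS}$ scheme is known [2,4]:

$$g_1+cq_0=-a\frac{\chi_1(\gamma)}{\chi'(\gamma)},\qquad \chi_1=\frac{\delta_{\rm FL}}4-\frac{\chi\chi'}2+\frac\beta2\left[\chi^2+2\psi'(1)-\psi'(\gamma)-\psi'(1-\gamma)\right], \tag{2.2}$$

where $\delta_{\rm FL}$ is the function $\delta(\gamma)$ of Fadin and Lipatov.

We rely on two factorization properties. The first is collinear factorization. Renormalized densities are $f=\Gamma f^{(0)}$ and bare partonic structure functions are $F^{(0)}=C\,\Gamma$. Both $f$ and $C$ are finite at $\varepsilon=0$, and

$$\nabla\Gamma_{ab}=\sum_e\gamma_{ae}\Gamma_{eb},\qquad \Gamma|_{a=0}=1,\qquad \nabla=(\varepsilon-\beta Na)\,a\partial_a. \tag{2.3}$$

The second is high-energy factorization through relative order $\alpha_s$ [9,10]. The singularities at $N=0$ come from a two-Reggeon propagator $(N-K)^{-1}$ between impact factors. States with more Reggeons enter at relative order $\alpha_s^2$.

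We use the abbreviations

$$h=1+\varepsilon,\quad D=2h,\quad e_n=\frac1{n+2\varepsilon},\quad \psi_n=\psi(1+n\varepsilon),\quad J=\pi^h\,\Gamma(1-\varepsilon)\frac{\Gamma^2(\varepsilon)}{\Gamma(2\varepsilon)}.$$

With $\bar g^2=g^2C_A/(2\pi)^{D+1}$ and $g$ the bare coupling, the lowest-order kernel is

$$K{\cal F}(k)=2\bar g^2\int\frac{d^Dq}{(k-q)^2}{\cal F}(q)-\lambda\,{\cal F}(k),\qquad \lambda=\bar g^2J\,(k^2)^\varepsilon .$$

It is symmetric, and Eq. (A.1) gives

$$K\frac1{k^2}=\frac\lambda{k^2},\qquad K\lambda=\frac{{\cal G}-2}2\lambda^2,\qquad {\cal G}=\frac{\Gamma^2(1+2\varepsilon)\,\Gamma(1-2\varepsilon)}{\Gamma^2(1-\varepsilon)\,\Gamma(1+\varepsilon)\,\Gamma(1+3\varepsilon)}. \tag{2.4}$$

### 2.2 Combinations that decouple from the pomeron

In Sects. 3 and 4 we construct

$$r=c\,[1+Nr_1(\varepsilon)],\qquad \rho=N\rho_0(\varepsilon)\,[1+N\rho_1(\varepsilon)]$$

such that

$$F^{(0)}_q-rF^{(0)}_g\qquad\text{and}\qquad f^{(0)}_q-\rho f^{(0)}_g \tag{2.5}$$

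have no poles in $N$ to our accuracy. This means that for $m\le2$ their $N^m$ terms are polynomials in $a$ of degree at most $m$. Here $F=F_2$, and $f$ refers to a colourless target, such as an onium whose valence quarks are counted in $f_q$.

To connect $r$ and $\rho$ with the anomalous dimensions, consider

$$\nabla w=\gamma_{qg}+(\gamma_{qq}-\gamma_{gg})w-\gamma_{gq}w^2,\qquad \nabla y=-\gamma_{gq}+(\gamma_{gg}-\gamma_{qq})y+\gamma_{qg}y^2 .$$

Insert $w=Nw_0+N^2w_1$ and $y=c(1+Ny_1)$. With primes denoting $\partial_\Omega$, one finds

$$\begin{aligned}
w_0+\varepsilon w_0'&=q_0/\gamma\equiv Q(\Omega),\\
w_1+\varepsilon w_1'&=[q_1+(s_0-g_1)w_0]/\gamma-cw_0^2+\beta aw_0',\\
y_1-\varepsilon y_1'&=(j_1+s_0-cq_0)/\gamma\equiv Y(\Omega).
\end{aligned} \tag{2.6}$$

Each equation has a unique solution that is a formal power series in $\Omega$ and $\varepsilon$. We claim that these solutions satisfy

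$$w|_{a=0}=\rho,\qquad y|_{a=0}=r. \tag{2.7}$$

Call a series *tame* if, at each order in $N$, the order of its $\varepsilon$-poles is bounded independently of the power of $a$. The combinations (2.5) are tame, being polynomials. Equation (2.3) implies

$$\begin{aligned}
f_q^{(0)}-w(0)f_g^{(0)}&=Z_w^{-1}(f_q-wf_g), & \nabla\ln Z_w&=\gamma_{qq}-w\gamma_{gq},\\
F_q^{(0)}-y(0)F_g^{(0)}&=Z_y\,(C_q-yC_g), & \nabla\ln Z_y&=\gamma_{qq}-y\gamma_{qg},
\end{aligned} \tag{2.8}$$

with $Z_{w,y}=1$ at $a=0$. Since $\ln Z_{w,y}=O(N)$, these combinations are tame too.

By subtraction, $[\rho-w(0)]f_g^{(0)}$ and $[r-y(0)]F_g^{(0)}$ are tame. However, the leading terms of $f_g^{(0)}$ and $F_g^{(0)}$ contain the factors $e^{-\Omega/\varepsilon}$ and $e^{\Omega/\varepsilon}$ respectively, and are not tame. Both square brackets must therefore vanish order by order, which proves Eq. (2.7).

### 2.3 Recovering the anomalous dimensions

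If $w+\varepsilon w'=S(\Omega)$, then $w(0)=\sum_n(-\varepsilon)^nS^{(n)}(0)$. Hence $S={\cal B}[w(0)]$, where ${\cal B}$ is the Borel transform

$${\cal B}[f](\Omega)=\oint_{\varepsilon=0}\frac{d\varepsilon}{2\pi i\,\varepsilon}\,e^{-\Omega/\varepsilon}f(\varepsilon),\qquad {\cal B}[\varepsilon^n]=\frac{(-\Omega)^n}{n!}.$$

The first and third lines of Eq. (2.6) give

$$Q(\Omega)={\cal B}[\rho_0](\Omega),\qquad Y(\Omega)={\cal B}[r_1](-\Omega). \tag{2.9}$$

Next take the logarithm of the second line of Eq. (2.8). The left-hand side is regular in $N$ and $C_q-yC_g$ is finite, so the simple pole of $\ln Z_y$ is regular in $N$. At order $N$ this makes $s_0-cq_0$ linear in $a$, and so equal to its one-loop value $-cta/3$, as in Ref. [3]. At order $N^2$ it gives

$$s_1=c\,(q_1+q_0Y), \tag{2.10}$$

up to terms in $a$ and $a^2$, which are not singular at $N=0$.

To find $q_1$, define

$$\Omega_1=\int_0^a\frac{da}a(g_1+2cq_0-s_0)=\int_0^\gamma d\gamma\,\frac{\chi_1}{\chi^2}+\frac{ct}3a,\qquad \Omega_2=\int_0^a\gamma\,da. \tag{2.11}$$

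By Eq. (2.6), the combination $\hat w=w_1-cw_0^2-\Omega_1w_0'+\beta\Omega_2w_0''$ obeys

$$\hat w+\varepsilon\hat w'=q_1/\gamma-(\Omega_1Q-\beta\Omega_2Q')'.$$

The right-hand side is independent of $\varepsilon$, and $\hat w(0)=\rho_0\rho_1-c\rho_0^2$. Therefore

$$q_1=\gamma\,{\cal B}[\rho_0\rho_1-c\rho_0^2]+a\partial_a\left(\Omega_1Q-\beta\Omega_2Q'\right). \tag{2.12}$$

It remains to compute $r_1$, $\rho_0$ and $\rho_1$.

## 3. The gluon channel

The forward impact factor of parton $b$ is $\Phi_b\propto T_b^2\,(1+\eta_b\lambda)/k^2$. By Eq. (2.4),

$$\Phi_q=c\,[1+(\eta_q-\eta_g)K]\,\Phi_g .$$

Next to $(N-K)^{-1}$, the kernel can be replaced by $N$ up to a regular term. The first combination in Eq. (2.5) is thus regular for $r_1=\eta_q-\eta_g$.

The ingredients are known for all $\varepsilon$ [11]. The helicity-conserving Reggeon vertices carry the factor $1-\lambda V_b/4$, with

$$\begin{aligned}
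V_q&=\psi_0+\psi_{-1}-2\psi_1+\frac1\varepsilon+\Big(\frac{2+\varepsilon}2-th\Big)e_1e_3+\Big(c-\frac12\Big)\Big(1+\frac{2e_1}\varepsilon\Big),\\
V_g&=\psi_0+\psi_{-1}-2\psi_1+\frac2\varepsilon+\Big(t\,\frac{h^3+\varepsilon^2}{h^2}-\frac{9h^2+2}{2h}\Big)e_1e_3 .
\end{aligned}$$

Adding the splittings $b\to1+2$, integrated over transverse momentum, gives

$$\eta_b=-\frac{V_b}2+\frac1{C_AT_b^2}\sum\int_+dz\,P(z)\left[T_1\!\cdot\!T_b\,z_2^{2\varepsilon}+T_2\!\cdot\!T_b\,z_1^{2\varepsilon}-T_1\!\cdot\!T_2\right]. \tag{3.1}$$

The functions $P$ are $C_F(2/z-2+hz)$ for $qg$, $C_A[1/(z_1z_2)-2+z_1z_2]$ for $gg$, and $N_fT_R(1-2z_1z_2/h)$ for $q\bar q$. The subscript $+$ subtracts the pure $1/z$ terms. Any other subtraction of the soft region shifts $\eta_q$ and $\eta_g$ equally.

For both partons, everything except the last term of Eq. (3.1) sums to $\eta_0+\frac12the_1e_3$, where

$$\eta_0=-\frac1{2\varepsilon}+\frac{\psi_0-\psi_{-1}}2+\psi_1-\psi_2-\frac{11+7\varepsilon}4e_1e_3 . \tag{3.2}$$

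The $z^{2\varepsilon}$ terms subtract the colour form factors of the scattering partons. This universal remainder (cf. Ref. [12]) is therefore the one-loop correction to single-Reggeon exchange between Wilson lines.

The last term equals $h/4-1$ for a quark and $-11/12-\tau(2+3\varepsilon)/(12h)$ for a gluon. Thus

$$r_1=\frac{2+3\varepsilon}{12}\Big(1+\frac\tau{1+\varepsilon}\Big),\qquad Y=\frac16+\frac\Omega4+\frac\tau{12}\left(3-e^{-\Omega}\right). \tag{3.3}$$

We obtain the last missing entry of the NLL matrix:

$$\boxed{\;\gamma_{gq}=\frac{C_F}{C_A}\left[\gamma_{gg}+N\gamma\,Y(\Omega)+\frac{ct}3Na\right]+O\big(\alpha_s^2(\alpha_s/N)^k\big)\;} \tag{3.4}$$

Its expansion is

$$j_1=\frac{1+t}6a+\frac{3+\tau}{12}a^2-\frac\tau{24}a^3+\Big[\frac{1+\tau}3\zeta_3+\frac\tau{72}\Big]a^4+\Big[\frac{5(3+\tau)}{24}\zeta_3-\frac\tau{288}\Big]a^5+\dots \tag{3.5}$$

The first three terms agree with the known splitting functions [6].

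## 4. The quark channel

### 4.1 Bare densities at high energy

We evaluate the bare density operators in the frame where the target is a shock wave [10], as was done at lowest order in Ref. [13]. One end of the operator creates a parton and a Wilson line at the transverse origin. The other end absorbs them after the shock. All light-cone energy denominators are shifted by a quantity $M$ proportional to $x$ and to the longitudinal momentum of the partons.

Two-Reggeon exchange weights each Fock state by $-\sum_{i<j}T_i\!\cdot\!T_j\,\sigma_{ij}$. The index 0 labels the Wilson line, and

$$\sigma_{ij}\propto\int\frac{d^Dk}{k^2}\,{\cal F}(k)\left(1-e^{ik\cdot(x_i-x_j)}\right),$$

with $(N-K){\cal F}$ regular in $N$. The 1 gives scaleless integrals. The exponential gives the overlap of the wave function with a copy whose momenta are shifted by $k$, which we mark by a prime.

The one-parton wave functions and their overlaps at $k^2=1$ are

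$$\phi_q=\frac{\not\!p}{p^2+M},\qquad \phi_g^{ij}=\frac{p^ip^j+M\delta^{ij}/2}{p^2+M},$$

$$X_q=\frac1J\int dM\,M^Nd^Dp\;\phi_q\phi_q',\qquad X_g=\frac1J\int dM\,M^{N-1}d^Dp\;\phi_g\phi_g' ,$$

with Dirac traces normalized to one. By dimensional analysis, including the first correction,

$$f_b^{(0)}={\cal C}_b\,X_b(N)\int d^Dk\,{\cal F}(k)\,(k^2)^N\,\lambda\,[1+\delta_b(\varepsilon)\,\lambda]. \tag{4.1}$$

This holds up to regular terms in $f_q^{(0)}$ and $Nf_g^{(0)}$. The colour and multiplicity factors give ${\cal C}_q/{\cal C}_g=t/2$.

In the correction term, Eq. (2.4) allows the replacement $\lambda^2\to2N\lambda/({\cal G}-2)$. The two densities are then proportional, with ratio

$$\rho=\frac t2\,\frac{X_q}{X_g}\left[1+2N\,\frac{\delta_g-\delta_q}{2-{\cal G}}\right].$$

The one-loop integrals give

$$\frac{X_q}{X_g}=\frac{2N(2h+N)}{2(1+2\varepsilon)(3+2\varepsilon+2N)+hN(N+1)},\qquad X_g=\frac{1+2\eta_0N+\dots}{4N},$$

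so that

$$\rho_0=t\,he_1e_3,\qquad \rho_1=e_2-\frac{e_1+17e_3}8+\frac{2(\delta_g-\delta_q)}{2-{\cal G}}. \tag{4.2}$$

### 4.2 The two-loop corrections

Let the two partons have longitudinal fractions $z_i$ and transverse momenta $p_i$. Define

$$v_i=\frac{p_i}{z_i},\quad E_i=\frac{p_i^2}{z_i},\quad P=p_1+p_2,\quad Z=z_1+z_2,$$

$$d=E_1+M,\quad {\cal E}=d+E_2,\quad {\cal D}=P^2+ZM .$$

We set $Z=1$ unless stated otherwise. Emission from the parton, from the operator and from the Wilson line gives

$$\Psi_q^j=\frac1{\cal E}\left[\frac{(2v_2^j-\not\!v_1\gamma^j)\not\!P+M\gamma^j}{\cal D}-\frac{2v_2^j\not\!v_1}{d}\right], \tag{4.3}$$

$$\Psi_g^{ijk}=\frac1{\cal E}\left[\frac{P^i}{P^2}\Big(2P^jv_2^k-2v_1^jP^k+(p_1^2-p_2^2)\delta^{jk}\Big)-2v_1^jv_2^k\Big(\frac{p_1^i}{E_1}-\frac{p_2^i}{E_2}\Big)\right]. \tag{4.4}$$

In Eq. (4.4) we have set $M=0$, because only the pole of $\int dM\,M^{N-1}$ is needed.

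Define the overlaps

$$X^b_{ij}=J^{-2}\int_+d\mu_b\,d^Dp_1\,d^Dp_2\,\Psi_b\Psi_b',\qquad d\mu_q=\frac{dM\,dz_2}{z_2X_q(0)},\qquad d\mu_g=\frac{dz_2}{z_1z_2}.$$

For $ij=01,02,12$ the primed momenta are $(p_1-k,p_2)$, $(p_1,p_2+k)$ and $(p_1-k,p_2+k)$. The plus prescription removes the soft gluons already contained in ${\cal F}$.

Virtual corrections enter only through one-parton number densities. Indeed, the colour weights of the two-parton states can be written as

$$\begin{aligned}
\bar qg:&\quad C_F\,\sigma_{01}+\tfrac12C_A(\sigma_{12}+\sigma_{02}-\sigma_{01}),\\
gg:&\quad C_A(\sigma_{01}+\sigma_{02})+\tfrac12C_A(\sigma_{12}-\sigma_{01}-\sigma_{02}),\\
q\bar q:&\quad \tfrac12C_A(\sigma_{01}+\sigma_{02})+(C_F-\tfrac12C_A)\,\sigma_{12}.
\end{aligned}$$

In the first line, $C_F\sigma_{01}$ and the virtual terms count antiquarks. At $N=0$ this is the vector-current correlator. Its relative two-loop correction is $c\,\delta_V\lambda$, with [14,15]

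$$\delta_V=\frac1{4\varepsilon}\left[\frac{2(1+2\varepsilon)(2+2\varepsilon+\varepsilon^2)}{(1+3\varepsilon)(2+3\varepsilon)}\,{\cal G}-\frac{2+\varepsilon+2\varepsilon^2}{1+2\varepsilon}\right].$$

Let $n_g\lambda$ be the corresponding correction to the gluon number density at $t=0$, and $\delta_f\lambda$ the contribution of quark pairs. Then

$$\delta_q=c\,\delta_V+\tfrac14\left(X^q_{12}+X^q_{02}-X^q_{01}\right),\qquad \delta_g=n_g+\tfrac12X^g_{12}-X^g_{01}+\delta_f. \tag{4.5}$$

These terms are computed in Appendices B and C. They involve $\bar{\cal G}={\cal G}/(1+3\varepsilon)$ and

$${\cal H}=\frac{\Gamma^4(1+2\varepsilon)}{\Gamma^4(1+\varepsilon)\,\Gamma(2+4\varepsilon)},\qquad {\cal U}=\sum_{n\ge1}\frac{(\varepsilon)_n}{(1+3\varepsilon)_n\,(n+2\varepsilon)},$$

$${\cal Y}=\frac1\pi\int_{-\infty}^\infty\frac{d\nu}{\nu^2}\left[1-\left|\frac{\Gamma(\varepsilon+i\nu)}{\Gamma(\varepsilon)}\right|^4\right],$$

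where ${\cal Y}$ is continued from $\varepsilon>0$. The sum, exact in $\varepsilon$, is

$$\delta_g-\delta_q=\Big(\frac12-c\Big)\delta_V+\delta_f-\frac\Delta4, \tag{4.6}$$

$$\delta_f=\frac{\rho_0}2({\cal G}-1)+\tau\,{\cal H}\,\frac{2+\varepsilon-8\varepsilon^2-8\varepsilon^3}{8h(1-2\varepsilon)(3+4\varepsilon)}, \tag{4.7}$$

$$\begin{aligned}
\Delta={}&\frac{\cal Y}2+\frac1\varepsilon-\frac{17e_1+7e_3}4+4e_2^2(\varepsilon+e_2)\\
&+{\cal G}\left[3\psi_2-2\psi_1-\psi_3-\frac2\varepsilon+\frac{19e_1+3e_3}4-\Big(1-\frac{8\varepsilon^2e_2^3}{e_1}\Big){\cal U}\right]\\
&+\bar{\cal G}\left[\frac1\varepsilon+\frac\varepsilon3-\frac{55}{18}+\frac{e_1}2-\frac{19e_3}{10}+13e_2-20e_2^2+12e_2^3+\frac{32}{45(2+3\varepsilon)}\right]\\
&+{\cal H}\left[\frac78-\frac3{4\varepsilon}-\varepsilon+\frac{37}{40(3+4\varepsilon)}+\frac{21}{5(2+\varepsilon)}+\frac1{20(1-2\varepsilon)}-8e_2-8e_2^2+16e_2^3-8e_2^4\right].
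\end{aligned} \tag{4.8}$$

The poles at $\varepsilon=0$ cancel, as Eq. (2.7) requires.

## 5. The resummed quark anomalous dimensions

### 5.1 All-order result

Since $\rho_0=t(e_1+e_3)/4$, Eq. (2.9) gives

$$q_0=\gamma\,Q(\Omega),\qquad Q=\frac t4\,e^{2\Omega}+\frac t{12}\,e^{2\Omega/3}. \tag{5.1}$$

This is the known NLL tower [3,5], and it reproduces the six coefficients of Ref. [3]. Including the next order, our main result is

$$\boxed{\begin{aligned}
\gamma_{qg}&=N\gamma\,Q+N^2\Big\{\gamma\,{\cal B}[\rho_0\rho_1-c\rho_0^2]+a\partial_a\big(\Omega_1Q-\beta\Omega_2Q'\big)\Big\},\\
\gamma_{qq}&=\frac{C_F}{C_A}\,\big[1+NY(\Omega)\big]\,\gamma_{qg}+\text{terms regular at }N=0 .
\end{aligned}} \tag{5.2}$$

The neglected terms are of order $\alpha_s^3(\alpha_s/N)^k$. The ingredients are given in Eqs. (2.11), (3.3), (4.2) and (4.6)–(4.8). Because $\rho_1$ is analytic at $\varepsilon=0$, the Borel transform is an entire function of $\Omega$.

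### 5.2 Perturbative expansion

The two functions that are not ratios of $\Gamma$-functions expand as

$$\begin{aligned}
{\cal U}&=\zeta_2\varepsilon-7\zeta_3\varepsilon^2+30\zeta_4\varepsilon^3-(93\zeta_5+8\zeta_2\zeta_3)\varepsilon^4+\dots,\\
{\cal Y}&=\tfrac3{2\varepsilon}+\zeta_2\varepsilon-2\zeta_3\varepsilon^2+(6\zeta_5+4\zeta_2\zeta_3)\varepsilon^4+\dots
\end{aligned}$$

Writing $q_1=\frac t3\sum_nk_na^n$, we find

$$\begin{aligned}
k_1={}&-\tfrac{13}{12},\qquad k_2=-\tfrac{67}{12}+\zeta_2+\tfrac34c,\\
k_3={}&-\tfrac{2351}{144}+\tfrac83\zeta_2+\tfrac92\zeta_3+c\left(\tfrac{55}{16}-3\zeta_3\right)+\tfrac19t-\tfrac{77}{216}\tau,\\
k_4={}&-\tfrac{14237}{432}+\tfrac{143}{24}\zeta_2+\zeta_3+\tfrac{47}{24}\zeta_4+c\left(\tfrac{1711}{288}-\tfrac{19}6\zeta_3-\tfrac32\zeta_4\right)\\
&+t\left(\tfrac{16}{81}-\tfrac13\zeta_3\right)+\tau\left(-\tfrac{313}{162}+\tfrac{23}{54}\zeta_2-\tfrac12\zeta_3\right),\\
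k_5={}&-\tfrac{3515291}{62208}+\tfrac{60809}{5184}\zeta_2-\tfrac{3071}{288}\zeta_3+\tfrac{1793}{288}\zeta_4-\tfrac{37}6\zeta_5+\tfrac23\zeta_2\zeta_3\\
&+c\left(\tfrac{42727}{6912}-\tfrac{65}{72}\zeta_3-\tfrac{19}{16}\zeta_4-\tfrac74\zeta_5\right)+t\left(\tfrac{43}{243}-\tfrac{35}{18}\zeta_3+\tfrac38\zeta_4\right)\\
&+\tau\left(-\tfrac{34013}{5832}+\tfrac{217}{144}\zeta_2-\tfrac{281}{144}\zeta_3+\tfrac{73}{144}\zeta_4\right).
\end{aligned} \tag{5.3}$$

The coefficients $k_1$ and $k_2$ agree with the small-$N$ expansion of the one- and two-loop anomalous dimensions. The coefficient $k_3$, together with Eq. (2.10), reproduces the $1/x$ terms of the three-loop $P_{qg}$ and $P_{qq}$ [6].

For the coefficient of $(\alpha_s/4\pi)^4N_f\ln x/x$ in $P_{qq}$, Eq. (5.2) gives

$$\begin{aligned}
&C_A^2C_F\left(\tfrac{2015440}{729}-\tfrac{4576}9\zeta_2-\tfrac{1024}9\zeta_3-\tfrac{1504}9\zeta_4\right)+C_AC_F^2\left(-\tfrac{13688}{27}+\tfrac{2432}9\zeta_3+128\zeta_4\right)\\
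&+N_fC_AC_F\left(\tfrac{92800}{729}-\tfrac{2944}{81}\zeta_2+\tfrac{128}3\zeta_3\right)+N_fC_F^2\left(-\tfrac{210176}{729}+\tfrac{5888}{81}\zeta_2-\tfrac{256}9\zeta_3\right).
\end{aligned}$$

All thirteen numbers coincide with Eq. (10) of Ref. [7], which was obtained from four-loop operator matrix elements. No coefficient has been fitted, so this comparison tests Eqs. (4.6)–(4.8) through order $\varepsilon^3$.

The four-loop terms of $\gamma_{qg}$ and $\gamma_{gq}$ can also be checked against Ref. [8]; we have not made that comparison. The five-loop coefficient $k_5$ and all higher terms are predictions.

## 6. Summary

We have resummed $\gamma_{qg}$ and $\gamma_{qq}$ in the $\overline{\rm MS}$ scheme at NNLL order, Eq. (5.2), with full colour and flavour dependence. We have also resummed $\gamma_{gq}$ at NLL order, Eq. (3.4). Together with the known eigenvalue (2.2), these results give the first two towers of small-$x$ logarithms in every entry of the singlet matrix.

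The derivation assumes collinear factorization and high-energy factorization through relative order $\alpha_s$. It needs neither the next-to-leading BFKL kernel away from four dimensions nor any process-dependent impact factor. The NNLL coefficient functions do require such impact factors, and are not obtained here.

## Appendix A. Basic integrals

In the appendices $k^2=1$, each transverse loop is divided by $J$, and scaleless terms are dropped. We write $\hat p=p/p^2$, $\bar x=1-x$ and $\Xi=\psi_2+\psi_{-1}-\psi_1-\psi_0$.

*Nested bubbles.* These follow from

$$b_s=\int\frac{(p^2)^{s-1}}{(p-k)^2}=\frac{\Gamma(2\varepsilon)\,\Gamma(\varepsilon+s)\,\Gamma(1-\varepsilon-s)}{\Gamma(\varepsilon)\,\Gamma(1-\varepsilon)\,\Gamma(1-s)\,\Gamma(2\varepsilon+s)},\qquad b_\varepsilon=\tfrac34{\cal G}, \tag{A.1}$$

and its standard two-index generalization. Logarithms are derivatives with respect to an index. An integration $dM\,M^{n-1}$ adds $2n$ dimensions.

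*Products of bubbles.* With $L=\ell-\ell'$,

$$\int_+\frac{d\xi}{\xi\,(1+\xi e^\ell)(1+\xi e^{\ell'})}=-\frac{\ell+\ell'}2-\frac L2\coth\frac L2,\qquad L\coth\frac L2=-\int d\nu\,\frac{\pi e^{i\nu L}}{\sinh^2\pi\nu}, \tag{A.2}$$

where the contour avoids $\nu=0$. Two bubbles joined by this factor give

$${\mathbb E}[f]=-\frac1\pi\int\frac{d\nu}{\nu^2}\,\frac{\Gamma^2(\varepsilon+i\nu)\,\Gamma^2(\varepsilon-i\nu)}{\Gamma^4(\varepsilon)}\,f(\omega),\qquad \omega=-\frac{\nu^2}{\varepsilon^2}.$$

By definition ${\mathbb E}[1]={\cal Y}$, and Barnes' first lemma gives

$${\mathbb E}[\omega]=\frac{(1+4\varepsilon){\cal H}}{2\varepsilon},\quad {\mathbb E}[\omega(1-\omega)]=\frac{\cal H}{\varepsilon e_1},\quad {\mathbb E}[\omega(1-\omega)^2]=\frac{\cal H}{\varepsilon^2e_1^3(3+4\varepsilon)}. \tag{A.3}$$

*A bubble in $2D$ dimensions.* Let $l$ be the relative transverse momentum and $m^2=z_1z_2P^2$. Then

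$$\int\frac{d^DP\,d^Dl\;\{l\cdot l',\,m^2\}}{(l^2+m^2)(l'^2+m^2)}=-\{2+3\varepsilon,\,h\}\,\frac{\cal H}{8(3+4\varepsilon)}\,\frac{(z_1z_2)^{-h}}{B(-\varepsilon,-\varepsilon)}. \tag{A.4}$$

*The kite.* Let $I(s)=\int[(p-q)^2]^s/(p^2p'^2q^2q'^2)$, with $p'=p-k$ and $q'=q-k$, and let ${\cal K}=I'(0)$. Integration by parts [14] with the vectors $p$ and $p-q$ gives

$$(2\varepsilon+s)\,I(s+1)=-(\varepsilon+s)\,I(s)+(4s+6\varepsilon)\,b_{1+s}\,b_{\varepsilon+s}. \tag{A.5}$$

The function ${\cal K}$ cancels in $\delta_g-\delta_q$.

*Denominators ${\cal E}{\cal D}d'$.* Set $z_1=1$. With the measures not divided by $J$,

$$\int\frac{d^Dp_2}{z_2}\frac{\{1,P\}}{{\cal E}{\cal D}}=\pi^h\Gamma(1-\varepsilon)\int_0^1dx\,\{1,xp_1\}\left[(z_2+\bar x)(M+xp_1^2)\right]^{\varepsilon-1},$$

$$\int dM\,d^Dp_1\frac{M^n(M+xp_1^2)^{\varepsilon-1}}{d'^{\,m}}=\frac{\pi^h\,n!\,\Gamma(m-n-1-2\varepsilon)}{\Gamma(m)\,\Gamma(1-\varepsilon)}\,x^{\varepsilon+n}\int_0^1dy\,\frac{y^{n+2\varepsilon}\,\bar y^{\,n+h-m}}{(1-\bar xy)^{n+1}}. \tag{A.6}$$

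Expanding in $\bar xy$ produces sums of $T_j=(\varepsilon)_j/(2+3\varepsilon)_j$ times rational functions of $j$, and times $\psi$-functions when $\ln\bar x$ is present. Summation by parts reduces them to

$$\sum_{j\ge0}T_j=(1+3\varepsilon)e_1,\qquad \sum_{j\ge0}T_j\,\frac{j+\varepsilon}{j+1+2\varepsilon}=(1+3\varepsilon)\,{\cal U}.$$

## Appendix B. The gluon operator

Let $A=p_1^2$, $B=p_2^2$, $C=P^2$, $\ell=\ln(A/B)$ and $I_i=1-2p_i\hat p_i$. Equation (4.4) can be written as

$$\Psi_g=2z_1S_2-2z_2S_1+(E_2/{\cal E}-z_1)\,T,\qquad T=2S_1+2S_2-S_0=-\hat P^i(I_1I_2)^{jk},$$

$$S_0=\hat P^i\delta^{jk},\qquad S_1=\hat p_1^j(\hat P^iP^k-\hat p_2^ip_2^k),\qquad S_2=\hat p_2^k(\hat P^iP^j-\hat p_1^ip_1^j).$$

Equation (A.2) and the symmetry between primed and unprimed momenta give

$$\int_+d\mu_g\,\Psi_g\Psi_g'\to-\frac L2\coth\frac L2\;TT'-\ell\coth\frac\ell2\;TS_0'+2\ell\,T(S_1'-S_2'). \tag{B.1}$$

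**Overlap 12.** The second term is scaleless, and $C\,TT'=D-4+(AB'+A'B-C)^2/(AA'BB')$. The integrand reduces to

$$L\coth\frac L2\left[-\frac hC+\frac{2AB'+2A'B-C}{2AA'BB'}\right]-\frac{2\ln A}C\left[\frac{B'(1-B')}{A'B}+\frac{A'}{BB'}+\frac{A'(A'-A-1)}{AB'}\right].$$

The first term is of type (A.4) before the $z$ integration. The second equals ${\mathbb E}[2\omega^2-\omega+1]/4$, and the rest are nested bubbles. Hence

$$X^g_{12}=\frac{\cal Y}4-{\cal H}\left[\frac{3+4\varepsilon}{8\varepsilon}+\frac{1-2\varepsilon^2}{4(1-2\varepsilon)(3+4\varepsilon)}\right]-\frac{\bar{\cal G}}2(1+2\varepsilon\Xi)-\frac{e_1{\cal G}}2 .$$

**Overlap 01.** The first two terms of Eq. (B.1) share the subintegral

$${\cal W}=\int d^Dp_1\,L\coth\frac L2\;{\rm tr}\,I_1I_1'=2(\psi_2-\psi_1)+(5+3\varepsilon)e_1e_3 ,$$

and give ${\cal W}(1-\varepsilon\bar{\cal G})/4$. The third is $\ell$ times

$$\frac{(C+C'-1)(A+A'-1)^2}{2AA'CC'}+\frac{A(A+C'-C-1)+(1-A')(C-B)}{AA'BC}\left[A-A'-B+C'-1+\frac{A'(1-C)}{C'}\right].$$

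It consists of ${\cal K}$ and bubbles. The total is

$$X^g_{01}=\frac{\cal K}2-\eta_0-\frac{5{\cal G}}{8\varepsilon}+\frac{\bar{\cal G}}4\left[h\Xi-\varepsilon{\cal W}-1+\frac{(1+4\varepsilon+\varepsilon^2)e_1}\varepsilon\right].$$

**Gluon number density.** Count the gluons with weight $M^{N-1}z^N$. The result is the correlator of two gluon operators on opposite light cones, which is symmetric between them. Let $\lambda\Pi/4$ be its first correction.

Soft emission from the one-gluon state has the relative weight

$$\mu(N)=2\int\hat q\cdot\hat q'\left[1-2(q^2)^{h+N}\right]=-1+\frac{4\varepsilon\,b_{h+N}}{1+3\varepsilon+N}.$$

Separating it from the plus distribution gives $\Pi=(1+2\eta_0N)\mu/N^2+n_g/N$, up to regular terms.

High-energy factorization of the same correlator gives a second expression. It contains the soft term from each end, minus their common multi-Regge region, plus the correction (3.2) to each Reggeon:

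$$\Pi=\frac{2(1+2\eta_0N)\mu-\Lambda}{N^2}+\frac{\eta_0\bar{\cal G}}{e_1N}.$$

Here $\Lambda$ is the non-forward BFKL kernel between the tree vertices $k_1\cdot k_2$:

$$\Lambda=\int\frac{4(k_1\!\cdot\!k_2)(k_1'\!\cdot\!k_2')}{k_1^2k_2^2k_1'^2k_2'^2}\left[\frac{2k_1^2k_2'^2}{q^2}-1\right](q^2)^N-\int\frac{4(k_1\!\cdot\!k_2)^2}{k_1^2k_2^2}\,(k_1^2)^{\varepsilon+N},$$

with $k_1+k_2=k_1'+k_2'=k$ and $q=k_1-k_1'$. The double poles match, since $\Lambda(0)=\mu(0)=\varepsilon\bar{\cal G}-1$. The simple poles give

$$n_g={\cal K}-2\eta_0-\frac{3{\cal G}}{4\varepsilon}+\frac{\bar{\cal G}}2\left[1+(1+4\varepsilon)(\Xi+2\eta_0)\right].$$

As a check, the virtual part $n_g-2X^g_{01}$ is free of ${\cal K}$ and proportional to ${\cal G}$, as a one-loop insertion in a bubble must be.

**Quark pairs.** The quark loop in each Reggeon adds $\rho_0\bar{\cal G}/(2e_1)$. By the symmetry used above, the quark density of the gluon operator equals the soft-gluon density of the quark operator. With its colour weight it adds $\rho_0\mu(0)/2$. The sum is $\rho_0({\cal G}-1)/2$.

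The $\sigma_{12}$ term is of type (A.4), with weight $-\tau\,dz_2$ and numerator $(1-2z_1z_2/h)\,l\cdot l'+4z_1z_2m^2$. Together these contributions give Eq. (4.7).

## Appendix C. The quark operator

We implement the plus prescription by inserting $(z_2/z_1)^\delta$ or $(z_2/Z)^\delta$ and discarding the pole in $\delta$. In the integration-by-parts identities below, this shifts $e_n$ to $e_{n-\delta}$. Covariant squares are $p^2=p_\perp^2-p^+p^-$.

**Overlap 12.** For the square of the first term in Eq. (4.3), absorb $M$ into $P^2$. The result is of type (A.4), with numerator $(4z_1+Dz_2^2)\,l\cdot l'/(2+\varepsilon)+2z_1z_2m^2$, and equals

$$-\frac{\cal H}{4(3+4\varepsilon)e_1e_3}\left[1+\frac{(2+3\varepsilon)(1+6\varepsilon+\varepsilon^2)}{h^2(2+\varepsilon)}\right]. \tag{C.1}$$

By Eq. (A.2), the square of the second term is

$${\mathbb E}\left[(1-\omega)^2\left(1-\varepsilon^2\omega/h^2\right)\right]-2e_1-2e_3 . \tag{C.2}$$

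For the interference, use boost invariance to set $d'+E_2=1$. Introduce on-shell vectors $r$ and $q$ with $(+,-,\perp)$ components $(E_1',z_1,p_1')$ and $(E_2,z_2,p_2)$, and the vector $\kappa=(-1,0,k)$. Then

$$D_1=(r+\kappa)^2=z_1{\cal E},\qquad D_2=(q+\kappa)^2=z_2{\cal E}',\qquad D_3=(r+q+\kappa)^2={\cal D}.$$

Over the phase space of $r$ and $q$, the integrand is $-2\theta(M)\,{\cal N}/(d'D_1D_2D_3)$. Dropping terms that integrate to zero,

$${\cal N}={\cal N}_0+D_3z_1\Big(E_2-2E_1'-\frac1{z_2}\Big)+D_2\Big[1+\frac{z_1}{z_2}\big(1-D_2+z_1(d'-2M)\big)\Big],$$

$${\cal N}_0=(d'-2M)(Z-z_2)\left[Z(E_2-1/z_2)+Mz_2\right]-d'Z .$$

Let $f$ be ${\cal N}_0$ with each monomial of degree $n$ in $(Z,M)$ multiplied by $e_n$. Integration by parts in $r$ along $r+q+\kappa$ preserves $\theta(M)$ and gives

$$\frac{{\cal N}_0}{r^2D_1D_3}\to\frac f{r^2D_1}\Big(\frac1{r^2}+\frac1{D_1}\Big)-\frac{fD_2}{(r^2)^2D_1D_3}.$$

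The terms without the denominator $D_3$ are two bubbles whose Feynman parameters satisfy $E_1'+E_2<1$. They integrate by parts to Beta functions and give

$$4e_2^2(\varepsilon+e_2)+{\cal H}\left[9-14e_2+16e_2^3-8e_2^4-\frac3{3+4\varepsilon}\right]. \tag{C.3}$$

The terms without the denominator $D_2$ read, for $z_1=1$ and in the original measure,

$$-\frac2{{\cal E}{\cal D}}\left\{\frac1{d'}\Big[1+M+\frac{1+2P\cdot p_1'}{z_2}\Big]+\frac{2e_3M}{d'^2}(e_2z_2-1)\Big(z_2p_1^2+d+1+\frac1{z_2}\Big)\right\}.$$

Let ${\cal L}$ be the integral of $4P\cdot p_1'/(z_2{\cal E}{\cal D}d')$, which will cancel. Equation (A.6) gives

$$-{\cal L}-{\cal G}\left[\frac1\varepsilon+\Xi+\Big(1-\frac{8\varepsilon^2e_2^3}{e_1}\Big){\cal U}\right]+\bar{\cal G}\left[12e_2-20e_2^2+12e_2^3-\frac{3+e_1+7e_3}2\right]. \tag{C.4}$$

The overlap $X^q_{12}$ is the sum of (C.1)–(C.4).

**Overlap 01.** Set $z_1=1$ and use partial fractions to write $\Psi_q=R/{\cal E}-2\hat p_2^j\not\!p_1/d$. The $RR'$ term is a covariant vertex correction. Its Feynman-gauge part without Wilson-line vertices is the vector correlator minus the self-energy graphs, namely $2\delta_V-\bar{\cal G}/(6e_3)$. The Ward identity reduces the remainder to

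$$\frac{4M\,p_1\cdot p_1'}{E_2\,{\cal E}{\cal E}'{\cal D}'}+\frac{4P\cdot P'}{z_2\,{\cal E}'{\cal D}{\cal D}'}+\frac{4P\cdot p_1'}{p_2^2\,{\cal D}{\cal E}'}.$$

The first two terms are nested bubbles, each equal to $-\bar{\cal G}/(3\varepsilon e_3)$. In the third, the $z_2$ integral inserts the logarithm of a Feynman parameter into a nested bubble, giving $h\bar{\cal G}[\psi(3+3\varepsilon)-\psi(\varepsilon)]$.

The cross term is

$$-\frac{4p_1'}{d'{\cal D}}\cdot\left[\frac{Mp_1}{E_2{\cal E}}+\frac P{z_2{\cal E}}+\frac P{p_2^2}\right].$$

Its middle part is $-{\cal L}$. The other two follow from the parametrization (A.6) and Gauss's summation formula. Altogether,

$$X^q_{01}=2\delta_V-{\cal L}-\bar{\cal G}\,\frac{4+\varepsilon}{6\varepsilon e_3}+h\bar{\cal G}\left[\psi(3+3\varepsilon)-\psi(\varepsilon)+\frac1\varepsilon+\psi(2+\varepsilon)-\psi(4+2\varepsilon)\right].$$

**Overlap 02.** Take $p=(E_1,z_1,p_1)$ on shell and $q=(-d,z_2,p_2)$. Now put $A=(p+q)^2$, $B=q^2$ and $s=z_2d$. The measure is $(dz_1/z_1)\,ds\,d^Dp_1\,d^Dp_2$.

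After the Ward identity is applied to both gluon legs, the Wilson-line terms are nested bubbles. They give

$$\bar{\cal G}\left\{2\varepsilon\left[\psi_2-\psi(2+3\varepsilon)+e_1+e_3\right]+\frac{1-6\varepsilon}{6(2+3\varepsilon)}\right\}. \tag{C.5}$$

The remaining integrand is ${\cal N}/(AA'BB')$, with

$${\cal N}={\cal N}_0+2A\Big[hs+1-A+B-B'+\frac{z_1}{z_2}(B+B'-1)\Big]-2B\Big[hz_2M+1+\frac{z_1}{z_2}(1+2MZ)\Big],$$

$${\cal N}_0=E_1(2Z-hz_2)+\frac{z_1}{z_2}(1+2MZ).$$

Let $f$ be ${\cal N}_0$ with each term of degree $n$ in $p$, at fixed $q$, multiplied by $e_n$. Rescaling $p$ gives

$$\frac{{\cal N}_0}{AA'}\to\frac{f\,d\,\delta(M)}{AA'}-\frac{2fB}{A^2A'}.$$

The boundary term is a transverse kite. With Eq. (A.5) it equals

$$2{\cal K}+\frac3\varepsilon+2(\Xi+\psi_2-\psi_1)+\frac32e_1-\frac{\cal G}\varepsilon\left[\frac92+2(2+3\varepsilon)e_1e_2^2\right]. \tag{C.6}$$

The terms proportional to $A$ and to $B$ are nested bubbles. They give, respectively,

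$$\frac{\bar{\cal G}}{e_3}\left[\frac5{6(2+3\varepsilon)}-2\varepsilon e_2^2\right], \tag{C.7}$$

$$\frac{\bar{\cal G}}{e_3}\left[\frac{(1+3\varepsilon)e_1-e_2/e_1}\varepsilon+\frac1{2+3\varepsilon}\left(\frac{4+\varepsilon}{12\varepsilon}+\frac{e_3}{4e_1}-\frac{2(2+\varepsilon)e_2^2e_3^2}{e_1^2}\right)\right]. \tag{C.8}$$

The overlap $X^q_{02}$ is the sum of (C.5)–(C.8). Inserting the results of Appendices B and C into Eq. (4.5), the functions ${\cal K}$ and ${\cal L}$ cancel, and partial fractions give Eq. (4.8).

## References

1. E.A. Kuraev, L.N. Lipatov and V.S. Fadin, Sov. Phys. JETP 45 (1977) 199; I.I. Balitsky and L.N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
2. V.S. Fadin and L.N. Lipatov, Phys. Lett. B429 (1998) 127; M. Ciafaloni and G. Camici, Phys. Lett. B430 (1998) 349.
3. S. Catani and F. Hautmann, Nucl. Phys. B427 (1994) 475, hep-ph/9405388.
4. M. Ciafaloni and D. Colferai, hep-ph/0507106.
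5. M. Bonvini, S. Frixione and G. Stagnitto, arXiv:2603.02312.
6. A. Vogt, S. Moch and J.A.M. Vermaseren, Nucl. Phys. B691 (2004) 129.
7. T. Gehrmann, A. von Manteuffel, V. Sotnikov and T.-Z. Yang, arXiv:2609.37563.
8. *The four-loop singlet splitting functions in QCD*, arXiv:2612.35710.
9. V.S. Fadin, R. Fiore, M.G. Kozlov and A.V. Reznichenko, Phys. Lett. B639 (2006) 74.
10. I. Balitsky, Nucl. Phys. B463 (1996) 99; I. Balitsky and G.A. Chirilli, Phys. Rev. D77 (2008) 014019; S. Caron-Huot, JHEP 05 (2015) 093.
11. V.S. Fadin, R. Fiore, M.I. Kotsky and A. Papa, hep-ph/9908264 and hep-ph/9908265.
12. M. Ciafaloni and D. Colferai, hep-ph/9806350.
13. A.H. Mueller, Nucl. Phys. B558 (1999) 285; F. Hautmann and D.E. Soper, Phys. Rev. D75 (2007) 074020.
14. K.G. Chetyrkin and F.V. Tkachov, Nucl. Phys. B192 (1981) 159.
15. A.G. Grozin, *Lectures on QED and QCD*, hep-ph/0508242.
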